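\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\OM}{\mathcal O_M}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{nota}{Remark}[section]

\title[On the well posedness of the Geometric Free Boundary Problem]{On the well posedness of the Geometric Free Boundary Problem for thin viscous layers: a short Lagrangian proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

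\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pernas-Casta\~no and Vel\'azquez on the local well posedness of the \textit{Geometric Free Boundary Problem}, for arbitrary arc-chord curves in $H^k$, $k\ge3$, inside a bounded container. After one integration by parts, the velocity gradient on the curve is the Hilbert transform of the curvature plus terms that are controlled by the Cauchy--Schwarz inequality. Along fluid particles the problem becomes an ordinary differential equation coupled to a small perturbation of the half heat equation. A single contraction estimate gives existence and uniqueness. We also recover the positivity and regularity of the thickness of the layer, and we correct the time regularity of the velocity and the pressure in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider the model obtained by Pernas-Casta\~no and Vel\'azquez \cite{PV} for a thin viscous layer immersed in a second fluid, of viscosity $\mu$, which fills a container $D\subset\R^2$. The layer is represented by a closed curve $\Gamma(\xi,t)$ of length $L(t)$, parametrized by arc length, with tangent $\tau$, normal $n$ and curvature $\kappa$. The velocity and the pressure, called $u_0$ and $p_0$ in \cite{PV}, solve
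\begin{equation}\label{stokes}
-\mu\Delta u+\nabla p=2\kappa n\,\delta_\Gamma,\quad \nabla\cdot u=0\quad\text{in }D,\qquad u=U\quad\text{on }\partial D.
\end{equation}
The curve and the thickness $h$ of the layer obey
\begin{align}
&\partial_t\Gamma=(u\cdot n)n+\psi\tau,\qquad \psi(\xi,t)=\int_0^\xi\kappa\,u\cdot n\,d\xi',\qquad L'(t)=-\psi(L(t),t),\label{curve}\\
&\partial_th+(u\cdot\tau-\psi)\,\partial_\xi h=\big(n\cdot(\nabla u)n\big)h.\label{thick}
\end{align}
This is the \textit{Geometric Free Boundary Problem}. The main theorem of \cite{PV} (Theorem 4.1 there) is the local well posedness of \eqref{stokes}--\eqref{curve} in $H^k$, $k\geq3$. We prove it again as Theorem \ref{main}, under the same hypotheses. One clause has to be changed: the printed statement lists more time regularity for $(u,p)$ than is proved in \cite{PV}, and that additional regularity is false (cf. Remark \ref{false}). We obtain the regularity proved in \cite{PV}, and also the sharp form of the printed claim for $u$.

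The proof rests on two observations. First, since the force is normal to the curve, $\nabla u$ is an integral of $d\kappa$ against the kernels $\log\abs r^2$ and $r/\bar r$, where $r\in\C$ is the chord. Once the logarithmic kernel of the circle is subtracted, these kernels are smooth functions of a divided difference of the curve, which lies in the algebra $H^{k-1}(\T^2)$. Second, if the curve is parametrized by fluid particles, the equation for its tangent angle has no transport term. Its leading coefficient is the inverse of the stretching, which solves an ordinary differential equation and is constant at $t=0$. The only linear operator that we have to invert is therefore $\partial_t+\abs{\partial_\alpha}$ on the circle.

The proof in \cite{PV} uses energy estimates based on expansions of singular kernels, an evolution inequality for the arc-chord constant, a regularized problem, and a separate estimate for uniqueness. Equations \eqref{stokes}--\eqref{curve} also describe a two-phase Stokes flow with surface tension. That flow has been treated by maximal $L_p$ regularity in bounded domains (cf. \cite{PS}), and for graphs by multilinear singular integrals, localization and abstract parabolic theory (cf. \cite{MP}). These works reach rougher data than we do, but none of this machinery is needed here. We borrow the following ideas. Using the stretching and the tangent angle to isolate the leading term is due to Hou, Lowengrub and Shelley \cite{HLS}. These variables were used for material curves in Stokes flow in \cite{HS} and for vortex patches in \cite{KL}. Treating the evolution as a perturbation of the Poisson semigroup is the method of \cite{LT} and \cite{MRS} for the Peskin problem. Constant tension is a degenerate case of that problem, as noted by Choi \cite{Choi}, who solves it near a circle with the tangent angle and a uniform parametrization. The complex form of plane Stokes flow is classical. Our contribution is the combination of the two observations above, which makes the degeneracy harmless because the equation for the stretching loses no derivatives.

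The paper is organized as follows. Section \ref{S2} fixes the notation and contains two lemmas on Fourier series. In Section \ref{S3} we compute the velocity gradient and derive the Lagrangian system. In Section \ref{S4} we prove the main theorem and then treat the thickness.

\section{Setting of the problem and preliminaries}\label{S2}

The container $D$ is a bounded domain with $C^2$ boundary. We fix an integer $k\ge3$ and put $s=k-1\ge2$. We identify $\R^2$ with $\C$, so that $n=i\tau$ and $\partial_\xi\tau=\kappa n$. A dot denotes the Euclidean scalar product. With the Wirtinger derivatives $\partial_x,\partial_{\bar x}$, the derivative of $u$ in the direction $g\in\C$ is
\begin{equation}\label{wirt}
(\nabla u)g=g\,\partial_xu+\bar g\,\partial_{\bar x}u .
\end{equation}
Rescaling space and time, we assume in the proofs that $\mu=\frac12$ and that the initial length is $2\pi$.

Let $\T=\R/2\pi\mathbb Z$. We write $H^\sigma=H^\sigma(\T)$, with norm $\norm\cdot_\sigma$. We abbreviate $L^q(0,T;H^\sigma)$ and $C^j([0,T];H^\sigma)$ by $L^qH^\sigma$ and $C^jH^\sigma$. The Hilbert transform $\Hi$ and the operator $\Lambda=\Hi\partial_\alpha$ are the Fourier multipliers $-i\operatorname{sgn}j$ and $\abs j$. Besides the Sobolev, Rellich and trace theorems, we use three standard facts.

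\begin{itemize}
\item[(F1)] (Cf. \cite[Chapter 13]{Taylor}.) Let $\sigma>d/2$. Multiplication $H^\sigma(\T^d)\times H^{\sigma'}(\T^d)\to H^{\sigma'}(\T^d)$ is bounded for $\abs{\sigma'}\le\sigma$. Let $f$ be smooth near a compact set $K$. For $g$ with values in $K$ we have $\norm{f\circ g}_{H^\sigma}\le C(1+\norm g_{H^\sigma})$, and $g\mapsto f\circ g$ is Lipschitz on $H^\sigma$-bounded sets of such $g$. The constants are at most a multiple of a $C^\ell$ norm of $f$ on a neighbourhood of $K$, with $\ell=\ell(\sigma)$.
\item[(F2)] (Cf. \cite{IKT}.) Let $j\ge2$. If $g\in H^j$ and $\phi$ is an orientation preserving diffeomorphism of $\T$ of class $H^j$, then $g\circ\phi^{-1}$ belongs to $H^j$ and depends continuously on $(g,\phi)$.
\item[(F3)] (Cf. \cite[Theorems IV.1.1 and IV.4.1]{Galdi}.) The Stokes problem in $D$, with force $F\in H^{-1}(D)$ and boundary value $U\in H^{1/2}(\partial D)$ of zero total flux, has a unique solution $(u,p)\in H^1(D)\times L^2(D)$ with $\int_Dp=0$. It is a bounded linear function of $(F,U)$. If $F=0$, then $\norm u_{C^\ell(K)}\le C_{\ell,K}\norm U_{H^{1/2}}$ for every $\ell$ and every compact $K\subset D$.
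\end{itemize}

For $z:\T\to\C$ we define the divided difference
\[
Q[z](\alpha,\beta)=\frac{z(\alpha)-z(\beta)}{e^{i\alpha}-e^{i\beta}}.
\]
The \textit{arc-chord condition} for $z$ is equivalent to $\inf\abs{Q[z]}>0$.

\begin{lem}\label{lemQ}
For $\sigma\ge1$ we have $\norm{Q[z]}_{H^\sigma(\T^2)}\le C\norm z_{\sigma+1/2}$.
\end{lem}
\begin{proof}
By the formula for a geometric sum, $Q[e^{ij\alpha}]$ is a sum of $\abs j$ distinct terms $\pm e^{i(j_1\alpha+j_2\beta)}$ with $j_1+j_2=j-1$ and $\abs{j_1},\abs{j_2}\le\abs j$. Different values of $j$ give different frequencies. Hence $\norm{Q[z]}_{H^\sigma}^2\le C\sum_j\abs j^{2\sigma+1}\abs{\hat z_j}^2$.
\end{proof}

\begin{lem}\label{lemlin}
Let $T\le1$ and $\sigma\in\R$. The solution of $\theta_t+\Lambda\theta=f+g$ satisfies
\[
\norm\theta_{L^\infty H^\sigma}+\norm\theta_{L^2H^{\sigma+1/2}}\le C\big(\norm{\theta(0)}_\sigma+\norm f_{L^2H^{\sigma-1/2}}+\norm g_{L^1H^\sigma}\big)
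\]
with $C$ independent of $T$. If the right hand side is finite, then $\theta\in CH^\sigma$.
\end{lem}
\begin{proof}
Put $\langle j\rangle=1+\abs j$. We have $\norm{e^{-\abs jt}}_{L^q(0,1)}\le C\langle j\rangle^{-1/q}$ for $q=1,2,\infty$. Duhamel's formula and Young's inequality in time give
\[
\sup_t\abs{\hat\theta_j}+\langle j\rangle^{1/2}\norm{\hat\theta_j}_{L^2}\le C\big(\abs{\hat\theta_j(0)}+\langle j\rangle^{-1/2}\norm{\hat f_j}_{L^2}+\norm{\hat g_j}_{L^1}\big).
\]
Multiply by $\langle j\rangle^\sigma$ and take the $\ell^2$ norm, using Minkowski's inequality for the last term. This also shows that the Fourier series of $\theta$ converges in $H^\sigma$ uniformly in $t$, whence the continuity.
\end{proof}

\section{Derivation of a Lagrangian system using complex variables}\label{S3}

Let $z\in C^2(\T;\C)$ satisfy the arc-chord condition and let $\kappa\in H^1$ be any real function. We define a force $F[z,\kappa]$ by
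\begin{equation}\label{force}
\langle F[z,\kappa],\varphi\rangle=2\int_\T\kappa\,(iz_\beta)\cdot\varphi(z)\,d\beta .
\end{equation}
It lies in $H^{-1}$ by the trace theorem. When $\kappa$ is the curvature of $z$, it is the force in \eqref{stokes}.

\begin{lem}\label{lemv}
Write $r=x-z(\beta)$. The field
\begin{equation}\label{v}
v(x)=\frac1{2\pi i}\int_\T r\log\abs r^2\,\kappa_\beta\,d\beta
\end{equation}
is a Stokes flow in $\R^2$ with force $F[z,\kappa]$. It belongs to $C^1(\R^2)$, and
\begin{equation}\label{gradv}
\partial_xv=\frac1{2\pi i}\int_\T\log\abs r^2\,\kappa_\beta\,d\beta,\qquad
\partial_{\bar x}v=\frac1{2\pi i}\int_\T\frac r{\bar r}\,\kappa_\beta\,d\beta .
\end{equation}
\end{lem}
\begin{proof}
For $\mu=\frac12$, the fundamental solution assigns to a point force $g$ at $z(\beta)$ the velocity
\[
\frac1{2\pi}\Big(-g\log\abs r+\frac{(r\cdot g)\,r}{\abs r^2}\Big)=\frac1{4\pi}\Big(-g\log\abs r^2+g+\frac r{\bar r}\,\bar g\Big).
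\]
For $g=2i\kappa z_\beta$ this equals $\frac{i\kappa}{2\pi}\big(\partial_\beta(r\log\abs r^2)+2z_\beta\big)$. Integrating by parts in $\beta$ and discarding a constant vector, we obtain \eqref{v}. Since $\int_\T\kappa_\beta\,d\beta=0$, the identities \eqref{gradv} hold in the sense of distributions.

It remains to see that their right hand sides are continuous. If $z(\beta_x)$ is a point of the curve nearest to $x$, then $2\abs r\ge\abs{z(\beta_x)-z(\beta)}\ge c\abs{e^{i\beta_x}-e^{i\beta}}$. Thus both kernels are bounded in $L^4(d\beta)$, locally uniformly in $x$. As $x\to x_0$ they converge for almost every $\beta$, and therefore in $L^2(d\beta)$.
\end{proof}

We describe a curve by one of its points, its logarithmic stretching and its tangent angle. Let $\omega\in\mathbb Z$ be the winding number of the initial tangent. A \textit{state} is a triple $X=(y,\rho,\theta)\in E=\C\times H^s\times H^s$, with $\rho$ and $\theta$ real. To a state we associate
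\begin{equation}\label{state}
\tau=e^{i(\theta+\omega\alpha)},\quad \kappa=e^{-\rho}(\theta_\alpha+\omega),\quad m=\frac1{2\pi}\int_\T e^\rho\tau\,d\alpha,\quad z(\alpha)=y+\int_0^\alpha(e^\rho\tau-m)\,d\beta .
\end{equation}
The curve $z$ is always closed. If $m=0$, then $\tau$ and $\kappa$ are its tangent and its curvature. For $M>0$ let
\[
\OM=\big\{X\in E:\ \norm X_E\le M,\ \ \inf\abs{Q[z]}\ge1/M,\ \ \dist(z(\T),\R^2\setminus D)\ge1/M\big\}.
\]
Fix $U\in W^{1,\infty}([0,T_0];H^{1/2}(\partial D))$ with zero flux. For $t\in[0,T_0]$ and $X\in\OM$, let $u$ be the Stokes flow in $D$ with force $F[z,\kappa]$ and boundary value $U(t)$. Then $u=v+w$, where $w$ is the Stokes flow with no force and boundary value $U(t)-v$. In particular $u\in C^1(D)$, and we can define
\[
Y=u(y),\qquad A=(\partial_xu)\circ z+i\Hi\kappa,\qquad B=(\partial_{\bar x}u)\circ z,\qquad N=A+\bar\tau^2B .
\]
By \eqref{wirt}, along the curve we have
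\begin{equation}\label{key}
(\nabla u)\tau=(N-i\Hi\kappa)\,\tau .
\end{equation}

\begin{lem}\label{lemN}
The maps $(t,X)\mapsto Y\in\C$ and $(t,X)\mapsto A,B,N\in H^s$ are bounded and Lipschitz on $[0,T_0]\times\OM$.
\end{lem}
\begin{proof}
At $x=z(\alpha)$ we have $r=(e^{i\alpha}-e^{i\beta})Q$, where $Q=Q[z]$. The series $\log\abs{1-e^{i\alpha}}^2=-\sum_{j\ne0}e^{ij\alpha}/\abs j$ gives $\int_\T\log\abs{e^{i\alpha}-e^{i\beta}}^2\kappa_\beta\,d\beta=2\pi\Hi\kappa$. Hence \eqref{gradv} yields
\begin{equation}\label{AB}
A=\frac1{2\pi i}\int_\T\log\abs Q^2\,\kappa_\beta\,d\beta+(\partial_xw)\circ z,\qquad
B=-\frac1{2\pi i}\int_\T e^{i(\alpha+\beta)}\frac Q{\bar Q}\,\kappa_\beta\,d\beta+(\partial_{\bar x}w)\circ z .
\end{equation}

Call a quantity \textit{controlled} if it is a bounded Lipschitz function of $(t,X)$. By (F1), $z\in H^{s+1}$, $\tau\in H^s$ and $\kappa_\beta\in L^2$ are controlled. By Lemma \ref{lemQ}, so is $Q\in H^s(\T^2)$. Since $Q$ takes values in a fixed annulus, (F1) shows that the two kernels in \eqref{AB} are controlled in $H^s(\T^2)$. The Cauchy--Schwarz inequality gives
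\begin{equation}\label{CS}
\Big\|\int_\T K(\cdot,\beta)g(\beta)\,d\beta\Big\|_\sigma\le C\norm K_{H^\sigma(\T^2)}\norm g_{L^2},\qquad\sigma\ge0 .
\end{equation}
Thus both integrals in \eqref{AB} are controlled in $H^s$. The value $v(y)$ is also controlled: in \eqref{v} we then have $r=(1-e^{i\beta})Q(0,\beta)$, and $r\log\abs r^2$ is a Lipschitz function of $Q$ on the annulus, uniformly in $\beta$.

For $x\in\partial D$ we have $\abs r\ge1/M$, so $v|_{\partial D}$ is controlled in $C^1(\partial D)$. By (F3), $w$ is controlled in every $C^\ell$ norm on compact subsets of $D$. By (F1), $(\nabla w)\circ z\in H^s$ and $w(y)$ are controlled.
\end{proof}

\subsection{Formulation of the system that yields the evolution of the material curve}

If $z_t=u(z)$, then $\partial_t\log z_\alpha=N-i\Hi\kappa$ by \eqref{key}. Taking real and imaginary parts leads to
\begin{equation}\label{system}
y'=Y,\qquad\rho_t=\re N,\qquad\theta_t=-\Hi\kappa+\im N .
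\end{equation}
The last equation can be written as
\begin{equation}\label{heat}
\theta_t+\Lambda\theta=G+\im N,\qquad G=\Hi\big[(1-e^{-\rho})(\theta_\alpha+\omega)\big].
\end{equation}
A \textit{bounded solution} of \eqref{system} is a measurable map $X:[0,T]\to\OM$, for some $M$, which satisfies \eqref{system} in time-integrated form. The right hand sides are then bounded in $\C\times H^s\times H^{s-1}$.

\begin{lem}\label{lemclosed}
If $X$ is a bounded solution and $m(0)=0$, then $m\equiv0$ and $z_t=u(z)$. In particular $u$ solves \eqref{stokes} for the curve $z$, and $\rho_t=\tau\cdot(\nabla u)\tau$.
\end{lem}
\begin{proof}
By \eqref{system} and \eqref{key}, the function $g=e^\rho\tau=z_\alpha+m$ satisfies
\[
g_t=(\nabla u)g=\partial_\alpha(u\circ z)+(\nabla u)m .
\]
Lemma \ref{lemN} bounds $\nabla u$ on the curve. Averaging over $\T$ gives $\abs{m'}\le C\abs m$, so $m\equiv0$. Then $z_t-u(z)$ does not depend on $\alpha$, and it vanishes at $\alpha=0$ because $y'=Y$. The formula for $\rho_t$ follows from \eqref{key}.
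\end{proof}

\section{Well posedness of the Geometric Free Boundary Problem}\label{S4}

As in \cite{PV}, the regularity of $\Gamma$ is measured after rescaling to a fixed interval, that is, through $\tG(\eta,t)=\Gamma(L(t)\eta/2\pi,t)$, $\eta\in\T$. By a \textit{solution} of \eqref{stokes}--\eqref{curve} on $[0,T]$ we mean a family of simple closed curves $\Gamma(\cdot,t)$ in $D$, parametrized by arc length, such that $L$ is Lipschitz, $\tG\in W^{1,\infty}H^2\cap L^\infty H^3$, and the equations hold for almost every $t$. The pressure is normalized by $\int_Dp=0$.

\subsection{Well posedness for the curve $\Gamma$}

\begin{thm}\label{main}
Let $U\in W^{1,\infty}([0,T_0];H^{1/2}(\partial D))$ have zero flux through $\partial D$. Let $\Gamma_0$ be a closed curve in $D$ of length $L_0$ and class $H^k$, $k\ge3$, which is parametrized by arc length and satisfies the arc-chord condition. Then there are $T=T(\Gamma_0,U)>0$ and a solution of \eqref{stokes}--\eqref{curve} on $[0,T]$, with $\Gamma(\cdot,0)=\Gamma_0$, such that:
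\begin{itemize}
\item[i.] $L\in C^1([0,T])$ and $L(0)=L_0$.
\item[ii.] $u\in W^{1,\infty}([0,T];H^1(D))$ and $p\in C([0,T];L^2(D))$. Moreover, $u\in C^1([0,T];H^1(D))$ if and only if $U\in C^1([0,T];H^{1/2}(\partial D))$.
\item[iii.] $\tG\in CH^k\cap C^1H^{k-1}$ and $\sup_t\norm{\partial_t\Gamma}_{H^{k-1}(0,L(t))}<\infty$. The function $u(\Gamma(\xi,t),t)$ is continuous in $(\xi,t)$ and Lipschitz in $\xi$.
\end{itemize}
Two solutions with the same data coincide as long as both are defined.
\end{thm}

\begin{nota}\label{false}
Item ii of \cite[Theorem 4.1]{PV} reads $u\in C^1([0,T];H^1(D))$ and $p\in W^{1,\infty}([0,T];L^2(D))$. The argument there gives continuity in time (cf. \cite[Theorem 4.2 and Lemma 4.1]{PV}), and both stronger claims fail in general. Indeed, let $U=\lambda(t)e_1$ and let $\Gamma_0$ be a unit circle in $D$. The solution is this circle translated with velocity $u\equiv\lambda(t)e_1$. Up to a constant, $p$ is twice the indicator function of the moving disc. For $\lambda\equiv1$ we get $\norm{p(t)-p(0)}_{L^2}\ge c\sqrt t$ for small $t$, however the constant is chosen. If $\lambda$ is Lipschitz but is not $C^1$ on any interval $[0,T]$, then $u$ is not $C^1$ in time.
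\end{nota}

Write $\partial_\xi\Gamma_0=e^{i(\theta_0+\omega\xi)}$. The state $X_0=(\Gamma_0(0),0,\theta_0)\in E$ has $m=0$ and $z=\Gamma_0$. Given a bounded solution of \eqref{system} starting at $X_0$, we return to arc length by setting
\begin{equation}\label{arc}
S(\alpha,t)=\int_{a(t)}^\alpha e^\rho\,d\beta,\qquad L(t)=\int_\T e^\rho\,d\beta,\qquad\Gamma(S(\alpha,t),t)=z(\alpha,t).
\end{equation}
The origin $a(t)$ is chosen so that the point $\Gamma(0,t)=z(a(t),t)$ has no tangential velocity:
\begin{equation}\label{origin}
a'=-\big(e^{-\rho}\,u(z)\cdot\tau\big)(a,t),\qquad a(0)=0 .
\end{equation}
By Lemma \ref{lemN}, the right hand side is bounded and uniformly Lipschitz in $a$. Thus $a$ is uniquely determined.

\begin{prop}\label{reform}
\begin{itemize}
\item[a)] Let $X\in C([0,T];E)$ be a bounded solution of \eqref{system} with $X(0)=X_0$. Then $z\in CH^k\cap C^1H^{k-1}$ and $\kappa\in CH^1\cap C^1L^2$, and \eqref{arc}--\eqref{origin} define a solution of \eqref{stokes}--\eqref{curve} with the properties i and iii.
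\item[b)] Every solution of \eqref{stokes}--\eqref{curve} starting at $\Gamma_0$ is given by \eqref{arc}--\eqref{origin} for some bounded solution of \eqref{system} with $s=2$ and $X(0)=X_0$.
\end{itemize}
\end{prop}
\begin{proof}
a) By \eqref{system} and Lemma \ref{lemN} we have $y\in C^1$, $\rho\in C^1H^s$ and $\theta\in C^1H^{s-1}$. This gives the regularity of $z$ and $\kappa$, and $a,L\in C^1$. Differentiating \eqref{arc} and using Lemma \ref{lemclosed}, we find
\[
\partial_t\Gamma=(u\cdot n)n+\chi\tau,\qquad\chi=u\cdot\tau-S_t .
\]
By \eqref{origin}, $\chi=0$ at $\xi=0$. Since $\partial_\xi=e^{-\rho}\partial_\alpha$, we also have $\partial_\xi\chi=\kappa\,u\cdot n+\tau\cdot(\nabla u)\tau-\rho_t=\kappa\,u\cdot n$. Hence $\chi=\psi$, that is,
\begin{equation}\label{St}
S_t=u\cdot\tau-\psi .
\end{equation}
Differentiating $S(\alpha+2\pi,t)-S(\alpha,t)=L(t)$ in $t$ and evaluating at $\alpha=a(t)$, we get $L'=-\psi(L,t)$. So \eqref{curve} holds.

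The diffeomorphisms $\phi=2\pi S/L$ of $\T$ satisfy $\phi-\mathrm{id}\in C^1H^k$. By (F2),
\[
\tG=z\circ\phi^{-1}\in CH^k,\qquad\tG_t=(z_t-z_\alpha\phi_t/\phi_\alpha)\circ\phi^{-1}\in CH^{k-1},\qquad u(\tG)=z_t\circ\phi^{-1}\in CH^{k-1}.
\]
Since $\partial_t\Gamma=\tG_t-(L'/L)\xi\tau$, this proves iii.

b) Take $s=2$. By interpolation $\tG\in CH^{5/2}$, so $Q[\tG]$ is continuous on $\T^2\times[0,T]$ by Lemma \ref{lemQ}. It does not vanish, since the curves are simple and regular. Therefore the states $\tilde X(t)$ of the curves $\tG(\cdot,t)$, with the angle chosen continuous in time, stay in some $\OM$. The normal velocity is $u\cdot n$, so
\[
\tG_t=u(\tG)-b\,\tG_\eta
\]
for a bounded real periodic function $b$. We differentiate in $\eta$, divide by $\tG_\eta$ and take real parts. Using $\abs{\tG_\eta}=L/2\pi$ and \eqref{key}, we obtain $b_\eta=\re N(t,\tilde X)-L'/L$. By Lemma \ref{lemN}, $b\in L^\infty H^3\subset L^\infty C^2$.

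Consequently the flow defined by $\phi_t=b(\phi,t)$, $\phi(\alpha,0)=\alpha$, consists of $C^2$ diffeomorphisms with $\phi_\alpha$, $1/\phi_\alpha$ and $\phi_{\alpha\alpha}$ bounded. Composition with $\phi$ is thus uniformly bounded on $H^2$. The curve $z=\tG\circ\phi$ satisfies $z_t=u(z)$ and $z(\cdot,0)=\Gamma_0$. Its tangent and its logarithmic stretching
\[
\rho=\log(L/2\pi)+\int_0^tb_\eta\circ\phi\,dt'
\]
are bounded in $H^2$. Since $\phi$ is uniformly bi-Lipschitz, the state $X(t)$ of $z$ stays in some $\mathcal O_{M'}$. Differentiating $z_t=u(z)$ in $\alpha$ and using \eqref{key}, we see that $X$ solves \eqref{system}. Finally, $a(t)=\phi^{-1}(0,t)$ is Lipschitz and $\Gamma(0,t)=z(a(t),t)$. Hence \eqref{arc} holds, and $\psi(0,t)=0$ gives \eqref{origin}.
\end{proof}

\begin{thm}\label{thlag}
For some $T>0$, system \eqref{system} has a bounded solution $X\in C([0,T];E)$ with $X(0)=X_0$ and $\theta\in L^2H^{s+1/2}$. Any two bounded solutions starting at $X_0$ coincide for small $t$.
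\end{thm}
\begin{proof}
Let $T\le\min(1,T_0)$. For a measurable $X:[0,T]\to\OM$, evaluate $Y$, $N$ and $G$ at $X$. Let $\Phi X=(y^*,\rho^*,\theta^*)$ be the solution of the linear problem
\[
y^*_t=Y,\qquad\rho^*_t=\re N,\qquad\theta^*_t+\Lambda\theta^*=G+\im N,\qquad(\Phi X)(0)=X_0 .
\]
By \eqref{heat}, the bounded solutions starting at $X_0$ are the fixed points of $\Phi$. We use the distance
\[
d(X_1,X_2)=\norm{y_1-y_2}_{L^\infty}+\norm{\rho_1-\rho_2}_{L^\infty H^s}+\norm{\theta_1-\theta_2}_{L^2H^s}.
\]
The constants $C$ below depend on $M$ but not on $T$. By Lemma \ref{lemN},
\[
\norm{Y_1-Y_2}_{L^1}+\norm{N_1-N_2}_{L^1H^s}\le C\sqrt T\,d(X_1,X_2).
\]
Moreover,
\[
G_1-G_2=\Hi\big[(1-e^{-\rho_1})\,\partial_\alpha(\theta_1-\theta_2)+(e^{-\rho_2}-e^{-\rho_1})(\partial_\alpha\theta_2+\omega)\big].
\]
By (F1), its norm in $L^2H^{s-1}$ is at most $C(\norm{\rho_1}_{L^\infty H^s}+\sqrt T)\,d(X_1,X_2)$. Lemma \ref{lemlin} with $\sigma=s-\frac12$ now gives
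\begin{equation}\label{contr}
d(\Phi X_1,\Phi X_2)\le C\big(\norm{\rho_1}_{L^\infty H^s}+\sqrt T\big)\,d(X_1,X_2).
\end{equation}

\smallskip
$(i)$ \textit{Existence.} By Lemma \ref{lemQ}, $z$ and $Q[z]$ depend continuously on $X\in E$ in the uniform norm. So we can fix $M$ such that $\OM$ contains a ball around $X_0$. For $\varepsilon\le1$ smaller than its radius, let $\mathcal Z$ be the set of measurable $X$ such that
\[
[X]:=\norm{X-X_0}_{L^\infty E}+\norm\theta_{L^2H^{s+1/2}}\le\varepsilon .
\]
By Fatou's lemma, $(\mathcal Z,d)$ is complete. The free evolution $X_f=(\Gamma_0(0),0,e^{-t\Lambda}\theta_0)$ satisfies $[X_f]\to0$ as $T\to0$, because $e^{-t\Lambda}\theta_0\in CH^s\cap L^2H^{s+1/2}$. For $X\in\mathcal Z$ we have $\norm\rho_{L^\infty H^s}\le\varepsilon$, and hence $\norm G_{L^2H^{s-1/2}}\le C\varepsilon(\varepsilon+\sqrt T)$. Since $Y$ and $N$ are bounded, Lemma \ref{lemlin} with $\sigma=s$ gives $\Phi X\in C([0,T];E)$ and
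\[
[\Phi X]\le[X_f]+C\varepsilon^2+C\sqrt T .
\]
Choose $\varepsilon$ with $C\varepsilon\le\frac14$, and then $T$ with $[X_f]+C\sqrt T\le\varepsilon/4$. Then $X_f\in\mathcal Z$ and $\Phi(\mathcal Z)\subset\mathcal Z$. By \eqref{contr}, $\Phi$ is a contraction on $\mathcal Z$. Its fixed point is the required solution.

\smallskip
$(ii)$ \textit{Uniqueness.} Two bounded solutions take values in a common $\OM$. From $\rho_t=\re N$ and $\rho(0)=0$ we get $\norm{\rho_1}_{L^\infty H^s}\le CT$. For small $T$, \eqref{contr} then forces $d(X_1,X_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{thlag} and Proposition \ref{reform} a) give a solution with the properties i and iii. By Proposition \ref{reform} b) and Theorem \ref{thlag} with $s=2$, two solutions which agree at some time agree for a short time afterwards. The set of times at which they agree is closed, so uniqueness follows.

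It remains to prove ii. For $g\in CL^2$, consider the functional $\varphi\mapsto\int_\T g\cdot\varphi(z)\,d\alpha$. It is supported in $\bar D$ and is continuous in $t$ as a distribution. By the trace theorem it is bounded in $H^{-3/4}(\R^2)$, uniformly in $t$. By Rellich's theorem it is therefore continuous in $t$ with values in $H^{-1}$. This applies to $F=F[z,\kappa]$, so $(u,p)\in C([0,T];H^1(D)\times L^2(D))$ by (F3).

Next, let $\varphi$ be a divergence free test field. Then
\[
\partial_t\big[(iz_\alpha)\cdot\varphi(z)\big]-\partial_\alpha\big[(iz_t)\cdot\varphi(z)\big]=\det(z_\alpha,z_t)\,(\nabla\cdot\varphi)(z)=0,
\]
and so
\[
\frac d{dt}\langle F,\varphi\rangle=2\int_\T(i\kappa_tz_\alpha-i\kappa_\alpha z_t)\cdot\varphi(z)\,d\alpha .
\]
This functional is of the kind just considered. Hence $F\in C^1([0,T];V')$, where $V$ is the closure of the divergence free test fields in $H^1_0(D)$. Write $u=u_F+u_U$, where $u_F$ has force $F$ and boundary value $0$, and $u_U$ has no force and boundary value $U$. The field $u_F$ represents $F$ in $V$ for the scalar product $\mu\int_D\nabla u:\nabla\varphi$, so it is $C^1$ in time. The field $u_U$ is a bounded linear function of $U$, and $U$ is the trace of $u$. This proves ii.
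\end{proof}

\subsection{Positivity of the thickness function $h$}

The stretching also solves the thickness equation. This gives a new proof of \cite[Theorem 4.3]{PV}.

\begin{thm}\label{thh}
Let $\Gamma$ be the solution constructed in Theorem \ref{main}, and let $h_0>0$ be $L_0$-periodic and of class $H^k$. Then
\begin{equation}\label{h}
h(S(\alpha,t),t)=h_0(\alpha)\,e^{-\rho(\alpha,t)}
\end{equation}
defines the unique $C^1$ solution of \eqref{thick} on $\R\times[0,T]$ with $h(\cdot,0)=h_0$. It is positive, and $h(\cdot,t)$ is $L(t)$-periodic and of class $H^k$ for every $t\in[0,T]$.
\end{thm}
\begin{proof}
Incompressibility gives $n\cdot(\nabla u)n=-\tau\cdot(\nabla u)\tau=-\rho_t$. In view of \eqref{St}, equation \eqref{thick} says that $e^\rho h(S,t)$ does not depend on $t$, which is \eqref{h}. By (F1) and (F2), it only remains to show that $\rho(t)\in H^{s+1}$.

Since $\re\partial_xu=\frac12\nabla\cdot u=0$, we have $\rho_t=\re(\bar\tau^2B)$. From \eqref{AB}, \eqref{CS}, (F1) and Lemma \ref{lemQ} we get
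\[
\norm B_\sigma\le C(1+\norm z_{\sigma+1/2}),\qquad\sigma\ge2 .
\]
Take $\sigma=s+\frac12$. Since $\theta\in L^2H^{s+1/2}$, we find $\rho_t\in L^2H^{s+1/2}$, and so $z\in L^2H^{s+3/2}$. Taking now $\sigma=s+1$, we find $B\in L^2H^{s+1}$.

We also have $B_t\in L^\infty H^1$. To see this, use the identity
\[
\partial_t\int_\T K\kappa_\beta\,d\beta=\int_\T(K_t\kappa_\beta-K_\beta\kappa_t)\,d\beta .
\]
For the kernel of $B$ in \eqref{AB}, both $K_t$ and $K_\beta$ are bounded in $H^1(\T^2)$ by Lemma \ref{lemQ}, so \eqref{CS} applies. For the kernel of \eqref{v}, the identity shows that $v|_{\partial D}\in C^1(\partial D)$ is Lipschitz in time. By (F3), so is $w$, in every $C^\ell$ norm near the curve.

Put $P=2e^\rho\im(\bar\tau^2B)$. Then $P\in CH^s$, $P_t\in L^\infty H^1$ and
\[
\partial_\alpha\rho_t=\re(\bar\tau^2B_\alpha)+P\kappa .
\]
By the Leibniz rule, $\partial_\alpha^{s+1}\rho_t-P\partial_\alpha^s\kappa\in L^2L^2$. On the other hand, \eqref{system} gives $\partial_\alpha^s\kappa=\Hi\partial_\alpha^s(\theta_t-\im N)$ in $H^{-1}$. Therefore
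\[
\partial_t\big(\partial_\alpha^{s+1}\rho-P\,\Hi\partial_\alpha^s\theta\big)\in L^2L^2 .
\]
Since $\rho(0)=0$ and $P\,\Hi\partial_\alpha^s\theta\in CL^2$, we conclude that $\rho\in CH^{s+1}$.
\end{proof}

\begin{nota}
Proposition \ref{reform} b) provides a bounded $\rho$ on any interval $[0,T]$ on which a solution of \eqref{stokes}--\eqref{curve} exists. By \eqref{h}, the thickness stays between two positive constants on that interval, so the layer does not break.
\end{nota}

\end{document}
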